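\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ia}{\mathsf a}
\newcommand{\ic}{\mathsf c}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bg}{\bar\gamma}
\DeclareMathOperator{\dist}{dist}

\title{Chaotic dynamics and escape to infinity\\ in the periodic Volterra predator-prey model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this work we determine which predator-prey systems
\begin{equation}\tag{$E$}
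x'=x\,(a(t)-b(t)y),\qquad y'=y\,(-c(t)+d(t)x)
\end{equation}
with periodic coefficients are chaotic. We prove that $(E)$ either belongs to an explicit family, whose members can be transformed into the autonomous Volterra system, or has both chaotic dynamics and unbounded solutions. The coefficients need only be integrable, and neither the period nor the size of the forcing is restricted. For piecewise analytic coefficients, under a nondegeneracy condition, we also prove that the proportion of initial data which escape to infinity tends to one as the energy grows.

Our starting point is Pireddu's thesis \cite{Pi}, which develops the Stretching Along the Paths method of Papini and Zanolin \cite{PaZa} and applies it to the Volterra model with a seasonal harvesting. The main result on this model, \cite[Theorem 4.1.1]{Pi} (see also \cite{PiZa}), gives chaotic dynamics on $m$ symbols for the Poincar\'e map when the closed season and the fishing season are both sufficiently long. We remove both conditions, at the price of passing to an iterate of the map. That price cannot be avoided (Remark \ref{rem-it}).

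The closest later work is by L\'opez-G\'omez, Mu\~noz-Hern\'andez and Zanolin \cite{LMZ}, who find horseshoes for special configurations of degenerate coefficients by composing a twist with a shear. Cheng and Yang \cite{CY} give criteria for horseshoes in planar systems that switch between two non-isochronous centers. For general coefficients, the literature on $(E)$ deals with periodic and subharmonic solutions \cite{AmOr,DiZa} and with applications of Moser's twist theorem \cite{Ha}; a survey is in \cite{LMZ}. We know of no earlier proof of chaos for arbitrary coefficients and period, nor of the existence of escaping solutions.

Instead of linked annuli, we use a mechanism at infinity. A large solution spends a long time with both species almost extinct. Then the prey grows and is rapidly converted into predators. This outbreak multiplies the amplitude by a factor which depends on the time of the year, and the new amplitude determines the date of the next outbreak.

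Several ideas come from other settings. Coding solutions by return times follows the treatment of the Sitnikov problem in \cite{Mo}, and the large amplitude regime is an anti-integrable limit in the sense of \cite{AA}. A map for outbreak times was derived by formal asymptotics for a seasonal epidemic model in \cite{GKSS}. The growth of a typical amplitude is analogous to exponential Fermi acceleration \cite{GRT,KZ}, and we prove it with a version of Dolgopyat's standard pairs \cite{Do,DS}.

Section \ref{sec-res} contains the statements and the application to harvesting. Section \ref{sec-td} contains the proofs of the topological results, and Section \ref{sec-esc} the proof of the result on the measure of the escaping set.

\section*{Notations}

Solutions are positive and are understood in the Carath\'eodory sense. We denote by $T$ the period of the coefficients and by $\Psi$ the Poincar\'e map from time $0$ to time $T$. As $t\to+\infty$ (or $t\to-\infty$), a solution is called \emph{bounded} if $|\log x|+|\log y|$ is bounded, \emph{escaping} if this quantity tends to infinity, and \emph{oscillating} otherwise.

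As in \cite[Definition 2.1.2]{Pi}, a map $\psi$ \emph{induces chaotic dynamics on $m$ symbols} if there are nonempty pairwise disjoint compact sets $\mathcal K_0,\dots,\mathcal K_{m-1}$ with the following property. For every $(s_j)\in\{0,\dots,m-1\}^{\Z}$ there is an orbit $(z_j)_{j\in\Z}$ of $\psi$ with $z_j\in\mathcal K_{s_j}$, and this orbit can be chosen $k$-periodic if $(s_j)$ is $k$-periodic. For continuous $\psi$ this yields a compact invariant set with topological entropy at least $\log m$ \cite[Theorem 2.1.4]{Pi}.

The letters $\kappa$ and $K$ stand for positive constants, small and large respectively, which may change from line to line. Unless otherwise stated, they and the constants in $O(\cdot)$ and $\asymp$ depend only on the coefficients.

\section{The predator-prey model with seasonal coefficients}\label{sec-res}

\subsection{Definitions and main results}

Our standing hypothesis is the following.
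\begin{itemize}
\item[$(H)$] The functions $a,b,c,d$ are $T$-periodic and locally integrable, $b,d\ge0$, and each of the four has a positive integral over $[0,T]$.
\end{itemize}
Put $\ia=\int_0^Ta$ and $\ic=\int_0^Tc$. Their positivity is necessary for the existence of a periodic solution, as one sees by integrating $x'/x$ and $y'/y$. The functions
\[
A(t)=\int_{-\infty}^t d(s)\,e^{-\int_s^t a}\,ds,\qquad
C(t)=\int_t^{+\infty} b(s)\,e^{-\int_t^s c}\,ds
\]
are positive and $T$-periodic, and they solve $A'=d-aA$ and $C'=cC-b$. Set
\begin{equation}\label{eq-ag}
\alpha=\frac dA=a+\frac{A'}A,\qquad \gamma=\frac bC=c-\frac{C'}C .
\end{equation}
Then $\alpha/\ia$ and $\gamma/\ic$ are probability densities on $[0,T]$.

\begin{definition}
System $(E)$ is \emph{reducible} if $\alpha/\ia=\gamma/\ic$ almost everywhere. The \emph{gain} of $(E)$ is the function
\[
g=\frac{\alpha/\ia}{\gamma/\ic}\in[0,+\infty],
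\]
defined where $b+d>0$. Its essential infimum and supremum are denoted by $g_{\min}$ and $g_{\max}$.
\end{definition}

If $(E)$ is not reducible, then $g_{\min}<1<g_{\max}$. Our main result is the following alternative.

\begin{theorem}\label{th-main}
Assume $(H)$.
\begin{itemize}
\item[{\rm (I)}] If $(E)$ is reducible, a periodic rescaling of $x$ and $y$ and a change of time turn it into an autonomous Volterra system. All solutions are bounded, and no iterate of $\Psi$ induces chaotic dynamics.
\item[{\rm (II)}] If $(E)$ is not reducible, then for every $m\ge2$ and every sufficiently large $n$ the map $\Psi^n$ induces chaotic dynamics on $m$ symbols. Moreover, each of the three behaviours (bounded, oscillating, escaping) as $t\to-\infty$ occurs together with each of the three as $t\to+\infty$.
\end{itemize}
\end{theorem}

Part (II) comes from a more precise statement. An \emph{outbreak} of a solution is an instant $\tau$ at which $A(\tau)x(\tau)=C(\tau)y(\tau)>1$, and the common value is its \emph{height}. An interval on which $b$ and $d$ both vanish counts here as a single instant. The next theorem says that the years of the outbreaks can be prescribed, and it identifies the admissible range up to its endpoints.

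\begin{theorem}\label{th-it}
Assume $(H)$ and let $(E)$ be not reducible.
\begin{itemize}
\item[{\rm (a)}] Let $g_{\min}<\lambda_1\le\lambda_2<g_{\max}$. There is $\ell_*$ with the following property. If $(n_j)_{j\in\Z}$ are integers whose differences $\ell_j=n_j-n_{j-1}$ satisfy
\[
\ell_j\ge \ell_*,\qquad \lambda_1\le \ell_{j+1}/\ell_j\le\lambda_2\qquad(j\in\Z),
\]
then some solution has exactly one outbreak in each interval $(n_jT,(n_j+1)T)$ and no others. Their heights satisfy $\kappa\log\ell_j\le h_j\le K\ell_j$. If $n_{j+k}=n_j+n$ for all $j$, the solution can be chosen $nT$-periodic.
\item[{\rm (b)}] Every sufficiently high outbreak $\tau_j$ of a solution has a predecessor $\tau_{j-1}$ and a successor $\tau_{j+1}$. As its height tends to infinity, all limit points of $(\tau_{j+1}-\tau_j)/(\tau_j-\tau_{j-1})$ lie in $[g_{\min},g_{\max}]$.
\end{itemize}
\end{theorem}

The last theorem describes the typical large solution. The flow preserves the measure $dx\,dy/(xy)$, which gives mass $R^2$ to the square $[e^{-R},1]^2$. A periodic function is called \emph{piecewise analytic} if $[0,T]$ splits into finitely many intervals, on each of which it agrees with a function analytic on the closed interval.

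\begin{theorem}\label{th-esc}
Assume $(H)$. Suppose that the coefficients are piecewise analytic, that $\inf b>0$ and $\inf d>0$, and that $g$ is not constant on any interval. Put
\[
\chi=\frac1{\ia}\int_0^T\alpha\log g\,dt>0 .
\]
Let $\mathcal U$ be the set of initial points whose solution escapes as $t\to+\infty$, with consecutive outbreaks satisfying $j^{-1}\log(\tau_{j+1}-\tau_j)\to\chi$. Then, for some $\delta_0>0$,
\[
\iint_{[e^{-R},1]^2\setminus\,\mathcal U}\frac{dx\,dy}{xy}=O(R^{2-\delta_0})\qquad(R\to+\infty).
\]
\end{theorem}

The number $\chi$ is the relative entropy of $\alpha/\ia$ with respect to $\gamma/\ic$, so it is positive by Jensen's inequality. The sublevel set $\{\mathcal E\le R\}$ of the energy of any autonomous Volterra system has measure $\asymp R^2$, and it lies in $[e^{-KR},1]^2$ up to a set of measure $O(R\log R)$. Hence the proportion of escaping data in this set tends to one.

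For analytic coefficients with $b,d>0$, Theorem \ref{th-esc} applies to every system that is not reducible. We do not know whether the escaping set has positive measure for every non-reducible system satisfying only $(H)$.

\subsection{The case of a periodic harvesting}

In the system $(E^*)$ of \cite[Section 4.1]{Pi}, the coefficients $b,d$ are positive constants and $T=r_0+r_\mu$. The pair $(a(t),c(t))$ takes a constant value $(a,c)$ on $[0,r_0)$ and the value $(a-\mu,c+\mu)$ on $[r_0,T)$.

\begin{corollary}\label{cor-h}
Let $a,b,c,d,\mu,r_0,r_\mu$ be any positive numbers with $\mu r_\mu<a(r_0+r_\mu)$; in particular, let $\mu<a$ and let $r_0,r_\mu$ be arbitrary. Then the conclusions of Theorem \ref{th-main}\,{\rm (II)} and of Theorems \ref{th-it} and \ref{th-esc} hold for $(E^*)$.
\end{corollary}

\begin{proof}
The inequality says that $\ia>0$, so $(H)$ holds. It suffices to show that $g$ is not constant on any interval. Since $g$ is a constant multiple of $C/A$, \eqref{eq-ag} gives
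\[
(\log g)'=a(t)+c(t)-\alpha-\gamma,
\]
and $a(t)+c(t)$ is constant. If $g$ is constant on an interval, then so are $\alpha+\gamma$ and $\alpha/\gamma$, and hence so is $A=d/\alpha$. Thus $A$ rests at an equilibrium of $A'=d-a(t)A$ throughout one of the two seasons. As $\mu\neq0$, it is strictly monotone during the other one. This contradicts its periodicity.
\end{proof}

\begin{remark}\label{rem-it}
For short seasons $\Psi$ itself cannot induce chaotic dynamics, because it has at most one fixed point when $\ia\ic<4$ (compare \cite{AmOr}). Indeed, take two $T$-periodic solutions and let $p=\log(x_1/x_2)$, $q=\log(y_1/y_2)$. Then $p'=-bYq$ and $q'=dXp$, where $X$ and $Y$ are the logarithmic means of $x_1,x_2$ and of $y_1,y_2$. These do not exceed the arithmetic means, so $\int_0^TbY\le\ia$ and $\int_0^TdX\le\ic$. By periodicity both $p$ and $q$ vanish somewhere. Hence $\|p\|_\infty\le\frac{\ia}2\|q\|_\infty\le\frac{\ia\ic}4\|p\|_\infty$, and $p=q=0$. \hfill$\lhd$
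\end{remark}

\begin{remark}
In case (II) some iterate of $\Psi$ is also \emph{conjugate} to a Bernoulli shift on a compact set, and so is chaotic there in the sense of Devaney. Indeed, $\Psi$ is smooth and has a compact invariant set of positive entropy. After cutting off the vector field far from this set, we may regard $\Psi$ as a diffeomorphism of the sphere. By the variational principle and Ruelle's inequality, the set carries an ergodic hyperbolic measure of positive entropy. Katok's theorem \cite[Theorem S.5.9]{KH} provides a hyperbolic horseshoe in every neighbourhood of the support of such a measure. \hfill$\lhd$
\end{remark}

\section{Technical details and proofs}\label{sec-td}

\subsection{A normal form}

We take $Ax$ and $Cy$ as new unknowns and call them $x$ and $y$ again. By \eqref{eq-ag}, the functions $u=\log x$ and $v=\log y$ solve
\begin{equation}\label{eq-nf}
u'=\alpha-\gamma y,\qquad v'=\alpha x-\gamma .
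\end{equation}

Next we change time by $\sigma(t)=\int_0^t(\alpha+\gamma)$. The formula $\tilde S(\sigma(t))=\int_0^t\alpha$ defines a nondecreasing $1$-Lipschitz function $\tilde S$. Put $\tilde\alpha=\tilde S'$ and $\tilde\gamma=1-\tilde\alpha$. The chain rule gives $\alpha=(\tilde\alpha\circ\sigma)\sigma'$ and $\gamma=(\tilde\gamma\circ\sigma)\sigma'$ almost everywhere. So the solutions of \eqref{eq-nf} are the compositions with $\sigma$ of the solutions of the system with coefficients $\tilde\alpha,\tilde\gamma$.

Since $\sigma(t+T)=\sigma(t)+\ia+\ic$, the two systems have the same Poincar\'e map. They also have the same $g_{\min}$, $g_{\max}$ and $\chi$, and ratios of long time intervals are asymptotically unchanged. It is therefore enough to prove the theorems for \eqref{eq-nf} when
\[
\alpha,\gamma\ge0,\qquad \alpha+\gamma=1,\qquad T=\ia+\ic .
\]
We write $\ba=\ia/T$ and $\bg=\ic/T$, so that $\ba+\bg=1$ and $g=\bg\alpha/(\ba\gamma)$. We also set
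\[
S(t)=\int_0^t\alpha=\ba t+O(1),\qquad G(t)=\int_0^t\gamma=\bg t+O(1).
\]

We shall often use the inequalities $u'\le1$ and $v'\ge-1$. The substitution
\[
(u,v,\alpha,\gamma)(t)\mapsto(v,u,\gamma,\alpha)(-t)
\]
preserves the form of \eqref{eq-nf}, so each statement has a \emph{mirror image} for negative time. Solutions are global: forward in time, $u'\le1$ bounds $u$ from above, after which \eqref{eq-nf} bounds $v$ on both sides and then $u$ from below.

Finally, put $P=x-v$, $Q=y-u$ and $w=xy$. A direct computation gives
\begin{equation}\label{eq-PQ}
P'=\gamma(1-w),\qquad Q'=\alpha(w-1).
\end{equation}

\subsection{Outbreaks and troughs}

An outbreak of height $h$ is now an instant at which $x=y=h>1$. We call \emph{trough of depth $M$} an instant at which $u=v=-M<0$. Since
\[
(v-u)'=\alpha(x-1)+\gamma(y-1),
\]
the function $v-u$ is strictly increasing near an outbreak and strictly decreasing near a trough. In particular these crossings of the diagonal depend continuously on the initial data. Moreover, the first return to the diagonal after a trough has $x=y\ge1$, and the first return after an outbreak has $x=y\le1$.

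\begin{lemma}\label{lem-1}
Let a solution have a trough of sufficiently large depth $M$ at time $t_0$. Then it returns to the diagonal, and the first return is an outbreak, whose time $\tau$ and height $h$ satisfy
\[
\tau-t_0=M/\ba+O(\log M),\qquad \kappa\log M\le h\le KM .
\]
Moreover $y\le x\le KM$ on $[t_0,\tau]$ and $v\le-\sqrt M$ on $[t_0,\tau-2T]$. The minimum of $|u|+|v|$ on $[t_0,\tau]$ tends to infinity with $M$.
\end{lemma}

\begin{proof}
Let $t_1$ be the first time after $t_0$ at which $v=-\sqrt M$ or $t=t_0+M^2$. On $[t_0,t_1]$ we have $\int\gamma y\le M^2e^{-\sqrt M}\le1$, so
\[
u(t)=-M+S(t)-S(t_0)+O(1),\qquad
\int_{t_0}^{t_1}\alpha x\asymp e^{-M}\bigl(e^{S(t_1)-S(t_0)}-1\bigr).
\]
Also $v(t_1)=-M-G(t_1)+G(t_0)+\int_{t_0}^{t_1}\alpha x$. If $t_1=t_0+M^2$, this is positive, which is absurd. Hence $v(t_1)=-\sqrt M$ and
\[
\int_{t_0}^{t_1}\alpha x=M-\sqrt M+G(t_1)-G(t_0)\in[M/2,\,2M^2].
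\]
The integral is then comparable with $x(t_1)$, so $u(t_1)=O(\log M)$ and $t_1-t_0=M/\ba+O(\log M)$. Inserting this in the last display gives $x(t_1)\asymp M$. Thus $x\le KM$ on $[t_0,t_1]$. There is no return to the diagonal in this interval, because $y<1$ there.

Let $\tau\in(t_1,+\infty]$ be the first return and put $t_2=\min\{\tau,t_1+T\}$. We claim that $y(t_3)\ge(\log M)/(4T)$ for some $t_3\in[t_1,t_2]$. Otherwise $x\ge\kappa M^{3/4}>y$ on $[t_1,t_2]$. Then $t_2=t_1+T$ and $v(t_2)\ge-\sqrt M-T+\ia\kappa M^{3/4}$, contrary to the assumed bound on $y$.

While $x\ge y$ we have $y'\ge\alpha y^2-\gamma y$, that is, $(e^{-G}/y)'\le-\alpha e^{-G}$. If this held on all of $[t_3,t_3+T]$, we would get $1/y(t_3)>\ia e^{-\ic}$, which is false for large $M$. So $\tau\le t_3+T\le t_1+2T$. From $v'\ge-1$ we obtain $h\ge e^{-T}y(t_3)$, and from $u'\le1$ we obtain $x\le KM$ up to time $\tau$.

Finally, $|v|\ge\sqrt M$ on $[t_0,t_1]$. On $[t_1,\tau]$ the solution avoids any fixed compact set when $M$ is large, because the flow over times at most $2T$ maps a compact set into a compact set.
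\end{proof}

\begin{lemma}\label{lem-2}
After an outbreak of sufficiently large height $h$, the solution returns to the diagonal, and the first return is a trough of depth at least $\sqrt h$.
\end{lemma}

\begin{proof}
Let $\tau$ be the time of the outbreak, $t_2=\tau+T$ and $y_2=y(t_2)$. On $[\tau,t_2]$ we have $y\ge he^{-T}>1$. So there is no return in this interval, and
\[
u(t_2)\le\log h+T-\ic\,he^{-T}\le-\kappa h .
\]
Let $[t_2,t_3)$ be the maximal interval on which $u<-\sqrt h$. There $v'\le-\gamma+e^{-\sqrt h}$, so
\[
v(t)\le\log y_2-\tfrac12\bg\,(t-t_2)+K .
\]
If $t_3$ were infinite, $y$ would be integrable and $u$ would tend to $+\infty$. Hence $t_3$ is finite. Since $u'\le1$, we have $t_3>t_2+T$, and therefore
\[
t_3-t_2\ge\int_{t_2}^{t_3}\alpha\ge\int_{t_2}^{t_3}\gamma y\ge\ic\,e^{-T}y_2 .
\]
As $y_2\ge he^{-T}$, it follows that $v(t_3)\le\log y_2-\kappa y_2+K<-\sqrt h=u(t_3)$. The first return thus occurs in $(t_2,t_3)$, where $u<-\sqrt h$.
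\end{proof}

By these lemmas and their mirror images, an outbreak at time $\tau$ of large height $h$ lies between two deep troughs. We denote their times by $\tau^-<\tau^+$ and their depths by $M^-,M^+$. They satisfy
\begin{equation}\label{eq-times}
\tau-\tau^-=M^-/\ba+O(\log M^-),\qquad \tau^+-\tau=M^+/\bg+O(\log M^+).
\end{equation}
Likewise, a trough of large depth $M$ lies between two outbreaks, whose distance in time is
\begin{equation}\label{eq-gap}
M/(\ba\bg)+O(\log M).
\end{equation}

On the diagonal $P=Q$, and $(Q-P)'=w-1$ by \eqref{eq-PQ}. Hence
\begin{equation}\label{eq-w}
\tau^+-\tau=\int_\tau^{\tau^+}w,\qquad \tau-\tau^-=\int_{\tau^-}^\tau w .
\end{equation}
At the two troughs $P=Q=M^\pm+O(1)$. Integrating \eqref{eq-PQ} between them and using \eqref{eq-times}, we find
\begin{equation}\label{eq-bal}
\bg\int_{\tau^-}^{\tau^+}\alpha w=M^++O(\log(M^+M^-)),\qquad
\ba\int_{\tau^-}^{\tau^+}\gamma w=M^-+O(\log(M^+M^-)).
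\end{equation}

The next lemma explains the name given to $g$.

\begin{lemma}\label{lem-3}
If $\tau$ is a fixed Lebesgue point of $\alpha$, then $M^+/M^-\to g(\tau)\in[0,+\infty]$ as $h\to+\infty$.
\end{lemma}

\begin{proof}
Write $\alpha_0=\alpha(\tau)$ and $\gamma_0=1-\alpha_0$. We prove that $(\tau^+-\tau)/h\to1/\gamma_0$, where $1/0=+\infty$. The mirror image of this is $(\tau-\tau^-)/h\to1/\alpha_0$, and \eqref{eq-times} then gives the lemma.

Put $X_h(s)=x(\tau+s/h)/h$ and $Y_h(s)=y(\tau+s/h)/h$. Since $\alpha(\tau+s/h)\to\alpha_0$ in $L^1_{\rm loc}$, Gronwall's inequality shows that $(X_h,Y_h)$ converges locally uniformly to the solution of
\[
X'=-\gamma_0XY,\qquad Y'=\alpha_0XY,\qquad X(0)=Y(0)=1 .
\]
This solution satisfies $\int_0^\infty XY=1/\gamma_0$. Indeed $X\to0$ if $\gamma_0>0$, and $XY=e^s$ if $\gamma_0=0$. By \eqref{eq-w} and Fatou's lemma, $\liminf(\tau^+-\tau)/h\ge1/\gamma_0$. This settles the case $\gamma_0=0$.

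If $\gamma_0>0$, then $G(t)-G(\tau)\ge\kappa(t-\tau)$ on $[\tau,\tau+2T]$, with $\kappa$ depending on $\tau$. On this interval $y\ge he^{-2T}$. The first equation in \eqref{eq-nf}, and then the second, give
\begin{equation}\label{eq-tail}
x(t)\le Kh\,e^{-\kappa h(t-\tau)},\qquad y(t)\le Kh\qquad(\tau\le t\le\tau+2T).
\end{equation}
By dominated convergence, $h^{-1}\int_\tau^{\tau+2T}w\to1/\gamma_0$. On $[\tau+2T,\tau^+]$ the mirror image of Lemma \ref{lem-1} gives $w\le KM^+e^{-\sqrt{M^+}}$, so the remaining part of the integral in \eqref{eq-w} tends to zero.
\end{proof}

\subsection{Stretching along the paths}

An \emph{oriented rectangle} is here a closed square with two distinguished opposite sides. Let $\mathcal A,\mathcal B$ be oriented rectangles, let $\mathcal K\subseteq\mathcal A$ be compact, and let $\psi$ be continuous on $\mathcal K$. The pair $(\mathcal K,\psi)$ \emph{stretches $\mathcal A$ to $\mathcal B$} if every path in $\mathcal A$ joining its distinguished sides has a subpath in $\mathcal K$ whose image under $\psi$ lies in $\mathcal B$ and joins the distinguished sides of $\mathcal B$. We use the following result of Papini and Zanolin \cite{PaZa}, in the form of \cite[Theorem 1.1.10]{Pi}.

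\begin{theorem}\label{th-sap}
Suppose that $(\mathcal K_j,\psi_j)$ stretches $\mathcal R_j$ to $\mathcal R_{j+1}$ for all $j\in\Z$. Then there are points $z_j\in\mathcal K_j$ with $\psi_j(z_j)=z_{j+1}$ for all $j$. If the oriented rectangles $\mathcal R_0$ and $\mathcal R_k$ coincide, with $k\ge1$, there are points $z_j\in\mathcal K_j$, $0\le j<k$, with $\psi_j(z_j)=z_{j+1}$ and $z_k=z_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th-it}]
(a) We describe a trough with time $t_0$ and depth $M$ by the point
\[
z=(\eta,\xi)=(t_0-M/\bg,\;t_0+M/\ba),\qquad\text{so that}\quad M=\ba\bg\,(\xi-\eta).
\]
For large $M$, let $\tau(z)$ be the time of the next outbreak, and let $F(z)=(\eta^+,\xi^+)$ be the next trough, of depth $M^+$. Both maps are continuous, and $F$ commutes with the translation by $(T,T)$. By \eqref{eq-times},
\begin{equation}\label{eq-F}
\tau=\xi+O(\log M),\qquad \eta^+=\tau+O(\log M^+),\qquad \xi^+=\tau+\frac{M^+}{\ba\bg}+O(\log M^+).
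\end{equation}

Choose $\varepsilon>0$ and Lebesgue points $\theta_1,\theta_2\in(0,T)$ with $g(\theta_1)<\lambda_1-\varepsilon$ and $g(\theta_2)>\lambda_2+\varepsilon$. Let $I$ be the closed interval with endpoints $\theta_1$ and $\theta_2$. Define
\[
\mathcal R_j=\bigl\{|\eta-n_{j-1}T|\le\sqrt{\ell_j},\ |\xi-n_jT|\le\sqrt{\ell_j}\bigr\},\qquad
\mathcal K_j=\{z\in\mathcal R_j:\tau(z)\in I+n_jT\}.
\]
The distinguished sides of $\mathcal R_j$ are those on which $\xi$ is constant. On $\mathcal R_j$ we have $M/(\ba\bg)=T\ell_j+O(\sqrt{\ell_j})$. We claim that $(\mathcal K_j,F)$ stretches $\mathcal R_j$ to $\mathcal R_{j+1}$ if $\ell_*$ is large.

Take a path in $\mathcal R_j$ joining the distinguished sides. By \eqref{eq-F}, $\tau$ lies below $I+n_jT$ at one end and above it at the other. So there is a subpath in $\mathcal K_j$ at whose ends $\tau$ equals $\theta_1+n_jT$ and $\theta_2+n_jT$.

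The heights of these two outbreaks are at least $\kappa\log\ell_*$. By Lemma \ref{lem-3} and periodicity, $M^+\le(\lambda_1-\varepsilon)M$ at the first of these ends and $M^+\ge(\lambda_2+\varepsilon)M$ at the second. Since $\lambda_1\ell_j\le\ell_{j+1}\le\lambda_2\ell_j$, \eqref{eq-F} gives
\[
\xi^+<n_{j+1}T-\sqrt{\ell_{j+1}}\quad\text{at the first end},\qquad
\xi^+>n_{j+1}T+\sqrt{\ell_{j+1}}\quad\text{at the second}.
\]
Pass to a smaller subpath along which $\xi^+$ stays between these two values and goes from one to the other. On it $M^+\le K\ell_{j+1}$, again by \eqref{eq-F}. Hence
\[
|\eta^+-n_jT|\le T+K\log\ell_{j+1}<\sqrt{\ell_{j+1}} .
\]
The image of this subpath lies in $\mathcal R_{j+1}$ and joins its distinguished sides, which proves the claim.

Theorem \ref{th-sap} gives points $z_j\in\mathcal K_j$ with $F(z_j)=z_{j+1}$. They are the consecutive troughs of one solution, whose outbreaks lie in the intervals $I+n_jT$. The bounds on the heights come from Lemma \ref{lem-1}.

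If $n_{j+k}=n_j+n$, then $\mathcal R_k=\mathcal R_0+(nT,nT)$. Apply the second part of Theorem \ref{th-sap} to the cycle $\mathcal R_0,\dots,\mathcal R_{k-1},\mathcal R_0$, composing the last map with the translation by $-(nT,nT)$. We get $F^k(z_0)=z_0+(nT,nT)$, so the solution is $nT$-periodic.

(b) The neighbouring outbreaks exist by Lemmas \ref{lem-1} and \ref{lem-2} and their mirror images. By \eqref{eq-gap}, the ratio in question is $(1+o(1))M^+/M^-$. Almost everywhere we have $\bg\alpha\ge g_{\min}\ba\gamma$, and also $\bg\alpha\le g_{\max}\ba\gamma$ if $g_{\max}$ is finite. The assertion follows from \eqref{eq-bal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
(I) In the reducible case $\alpha\equiv\ba$ and $\gamma\equiv\bg$, so \eqref{eq-nf} is an autonomous Volterra system. The level sets of its first integral $\ba P+\bg Q$ are an equilibrium and closed orbits. On each of the latter, $\Psi$ is conjugate to a rotation. Every ergodic measure of an iterate of $\Psi$ is carried by one level set, and so has zero entropy. By the variational principle, no iterate has a compact invariant set of positive entropy.

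(II) Fix $g_{\min}<\lambda_1<1<\lambda_2<g_{\max}$ and let $I$ be as in the previous proof. Given $(s_j)\in\{0,\dots,m-1\}^\Z$, put $n_j=jn+s_j$. If $n$ is large, Theorem \ref{th-it}(a) applies to all these sequences. The resulting outbreaks have heights in an interval $[h',h'']$ independent of $(s_j)$, and we may assume $h'>e^{mT}$.

For $0\le s<m$, let $\mathcal K_s$ now be the set of values at time $0$ of the solutions having an outbreak with time in $I+sT$ and height in $[h',h'']$. It is a continuous image of $I\times[h',h'']$, hence nonempty and compact. After such an outbreak, $y>1$ for a time $mT$, and no further outbreak occurs in that time. So these sets are pairwise disjoint. The solution associated with $(s_j)$ lies in $\mathcal K_{s_j}$ at time $jnT$, and it can be chosen $knT$-periodic if $(s_j)$ is $k$-periodic. Thus $\Psi^n$ induces chaotic dynamics on $m$ symbols.

For the last assertion take large integers $\ell_j$ with $|\ell_{j+1}-\ell_j|\le1$. The corresponding solution has troughs of depth $\asymp\ell_j$ at distances $\asymp\ell_j$. As $j\to+\infty$ there are three possibilities:
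\begin{itemize}
\item if $\ell_j$ is bounded, the solution is bounded;
\item if $\ell_j\to\infty$, it escapes, by Lemma \ref{lem-1} and its mirror image;
\item if $\liminf\ell_j<\limsup\ell_j=\infty$, it oscillates.
\end{itemize}
The behaviour of $\ell_j$ as $j\to-\infty$ can be chosen independently.
\end{proof}

\section{The measure of the escaping set}\label{sec-esc}

In this section we assume the hypotheses of Theorem \ref{th-esc}. The change of time is then piecewise analytic and bi-Lipschitz, and the normalized coefficients satisfy $\alpha,\gamma\ge\kappa$. Let $Z$ consist of the break points of $\alpha$ and the zeros of $\alpha'$. This set is finite modulo $T$. Off $Z$, the derivatives $\alpha'$ and $\alpha''$ are bounded and
\begin{equation}\label{eq-nd}
|\alpha'(t)|\ge\kappa\dist(t,Z)^\nu
\end{equation}
for some $\nu\ge1$. These are the only properties we use. We put $\delta=1/(4\nu)$.

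\subsection{Standard pieces}

Since $\alpha,\gamma\ge\kappa$, estimate \eqref{eq-tail} and its mirror image hold uniformly in $\tau$. Together with \eqref{eq-times}, \eqref{eq-w} and Lemma \ref{lem-1}, they show that $M^-\asymp h\asymp M^+$ for every high outbreak. If $N\asymp h$, put
\[
L=\log^2N,\qquad\rho=L/N,\qquad W=[\tau-\rho,\tau+\rho].
\]
The same estimates give, for large $h$,
\begin{equation}\label{eq-quiet}
x,y\le KN\ \text{ on }[\tau^-,\tau^+],\qquad
w\le N^{-10}\ \text{ on }[\tau^-,\tau^+]\setminus\operatorname{Int}W .
\end{equation}
Also $y\le N^{-10}$ at time $\tau-\rho$, and $x\le N^{-10}$ at time $\tau+\rho$.

Introduce $q=Q+S$ and $r=G-P$. By \eqref{eq-PQ} they satisfy $q'=\alpha w$ and $r'=\gamma w$. For a $C^1$ family of solutions depending on a parameter $\theta$, a dot denotes the derivative in $\theta$ at fixed time. We have $\dot q=\dot Q$, $\dot r=-\dot P$, $\dot w=w(\dot u+\dot v)$ and
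\[
(w-1)\dot u=y\dot P+\dot Q,\qquad (w-1)\dot v=\dot P+x\dot Q .
\]
Consider a time interval of length $O(N)$ on which $x,y\le KN$ and $w\le N^{-10}$. By these identities and Gronwall's inequality, over such an interval
\begin{equation}\label{eq-const}
(q,r)\text{ changes by }O(N^{-9}),\qquad (\dot q,\dot r)\text{ changes by }O(N^{-8})\,(|\dot q|+|\dot r|).
\end{equation}

\begin{definition}
A \emph{standard piece} is a $C^1$ family of solutions, parametrized by a compact interval $J$, together with a time $t_J$, such that:
\begin{itemize}
\item for each $\theta\in J$, the time $t_J$ lies between two consecutive outbreaks, at distance at least $1$ from both, and these are separated by a trough whose depth $M(\theta)$ exceeds a fixed large constant;
\item at time $t_J$ we have $\dot q\ne0$ and $|\dot r|\le|\dot q|$;
\item the function $q_J(\theta)=q(t_J,\theta)$ maps $J$ onto an interval of length $\ia$.
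\end{itemize}
Its \emph{size} is $N_J=\inf_JM$. We give $J$ the probability measure $m_J=|dq_J|/\ia$.
\end{definition}

At a trough $\bg q-\ba r=M+O(1)$. By \eqref{eq-const} and the last two conditions, $M(\theta)=N_J+O(1)$ on $J$.

\begin{lemma}\label{lem-step}
Every standard piece $J$ of sufficiently large size $N$ contains finitely many non-overlapping standard pieces $J'$, called its \emph{children}, such that exactly one outbreak occurs between $t_J$ and $t_{J'}$ and the following hold.
\begin{itemize}
\item[{\rm (i)}] $m_J\bigl(J\setminus\bigcup J'\bigr)\le KN^{-\delta}$.
\item[{\rm (ii)}] On each child, the ratio of any two values of $dm_{J'}/dm_J$ is at most $\exp(KN^{-\delta})$.
\item[{\rm (iii)}] There is a function $\phi:J\to\R$, whose law modulo $T$ under $m_J$ is $\alpha(t)\,dt/\ia$, such that $N_{J'}/N=g(\phi)\,(1+O(N^{-\delta}))$ on each child.
\end{itemize}
\end{lemma}

\begin{proof}
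We use $\theta=q_J$ as the parameter and let $\tau=\tau(\theta)$ be the first outbreak after $t_J$.

\smallskip\noindent\emph{Step 1: the time of the outbreak.}
On $W$ we have $|u'|,|v'|\le KN$, so $u,v=O(L)$. At time $\tau-\rho$, \eqref{eq-const} and \eqref{eq-times} give
\[
P=G-r=N+\bg(\tau-\tau^-)+O(1)=N/\ba+O(\log N).
\]
Hence at that time $x=P+v=N/\ba+O(L)$, and
\[
S=q+u-y=\theta+\log(N/\ba)+O(\rho).
\]
Define $\phi(\theta)$ by $S(\phi)=\theta+\log(N/\ba)$. Then $\tau=\phi+O(\rho)$, and $\phi$ has the law stated in (iii). In particular $\tau$ varies by $O(1)$ on $J$. All the children will have reference time $t'=1+\sup_J\tau$.

We discard the parameters with $\dist(\phi,Z)<N^{-\delta}$, which have measure $O(N^{-\delta})$. A bounded number of intervals remain. For $\theta$ in one of them, $W$ does not meet $Z$. Write $\alpha_0,\gamma_0,\alpha_0'$ for the values at $\phi$. On $W$, the functions $\alpha,\gamma,\alpha'$ differ from these values by $O(\rho)$. From \eqref{eq-bal} and \eqref{eq-quiet} we obtain
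\begin{equation}\label{eq-int}
\int_Ww=\frac N{\ba\gamma_0}+O(L),\qquad M^+=g(\phi)N+O(L).
\end{equation}

\smallskip\noindent\emph{Step 2: the variational equation.}
Let $D=v'-u'=\alpha x+\gamma y-1$. On $W$,
\[
D'=\alpha^2x-\gamma^2y+\alpha'(x-y)=O(N),
\]
so $D=h+O(L)\asymp N$. Put
\[
\lambda=(\dot v-\dot u)/D,\qquad \omega=\alpha\dot P+\gamma\dot Q=v'\dot u-u'\dot v .
\]
Then $\dot u=\lambda u'+\omega/D$ and $\dot v=\lambda v'+\omega/D$, and therefore
\begin{equation}\label{eq-dPQ}
\dot P=\lambda\gamma(1-w)+\omega\,\frac{x-1}D,\qquad \dot Q=\lambda\alpha(w-1)+\omega\,\frac{y-1}D .
\end{equation}
The linearization of \eqref{eq-nf} gives $(\lambda D)'=\alpha x\dot u+\gamma y\dot v$, and that of \eqref{eq-PQ} gives $\omega'=\alpha'(\dot P-\dot Q)$. Thus
\begin{equation}\label{eq-var}
\lambda'=-\lambda\alpha'\,\frac{x-y}D+\omega\,\frac{D+1}{D^2},\qquad
\omega'=\alpha'\Bigl(\lambda(1-w)+\omega\,\frac{x-y}D\Bigr).
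\end{equation}

At time $\tau-\rho$, \eqref{eq-const} yields $\dot Q=1+O(N^{-8})$ and $\dot P=O(1)$. So $\omega=O(1)$ there, and \eqref{eq-dPQ} gives $\lambda=-1/\alpha_0+O(\rho)$.

As a linear system for $(\lambda,\omega/N)$, \eqref{eq-var} has coefficients $O(1+w/N)$, whose integral over $W$ is bounded by \eqref{eq-int}. By Gronwall's inequality, $\lambda=O(1)$ and $\omega=O(N)$ on $W$. The first equation now gives $\lambda'=O(1)$, so $\lambda=-1/\alpha_0+O(\rho)$ throughout $W$. The second gives
\[
\omega(\tau+\rho)=\frac{\alpha_0'}{\alpha_0}\int_Ww+O(L)=\frac{N\alpha_0'}{\ba\alpha_0\gamma_0}+O(L).
\]
At time $\tau+\rho$ both $x$ and $w$ are at most $N^{-10}$. Hence $(x-1)/D=O(1/N)$ and $(y-1)/D=1/\gamma_0+O(\rho)$. By \eqref{eq-dPQ} and \eqref{eq-const}, at time $t'$ we have
\begin{equation}\label{eq-exp}
\dot q=N\,\Phi(\phi)+O(L),\qquad \dot r=O(1),\qquad\text{where }\ \Phi=\frac{\alpha'}{\ba\,\alpha\gamma^2}.
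\end{equation}

\smallskip\noindent\emph{Step 3: the children.}
On each remaining interval, $\Phi\circ\phi$ has a bounded Lipschitz constant, and $|\Phi\circ\phi|\ge\kappa N^{-1/4}$ by \eqref{eq-nd}. So at time $t'$ we have $|\dot q|\ge\kappa N^{3/4}\ge|\dot r|$.

Cut the interval into subintervals on which $q(t',\cdot)$ varies by exactly $\ia$, and discard the remainder. These subintervals are standard pieces. They and the remainder have length $O(N^{-3/4})$, which proves (i). By \eqref{eq-exp}, the oscillation of $\dot q$ on a child is $O(N^{1/4})$, which is $O(N^{-1/2})$ times its value. This proves (ii). Finally, (iii) follows from \eqref{eq-int}.
\end{proof}

\subsection{Proof of the escape theorem}

\begin{lemma}\label{lem-pr}
In a standard piece $J_0$ of size $N_0$, the parameters whose solution does not start in $\mathcal U$ have $m_{J_0}$-measure $O(N_0^{-\delta})$.
\end{lemma}

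\begin{proof}
We may assume that $N_0$ is large. Fix, once and for all, the children of each piece to which Lemma \ref{lem-step} applies. We take probabilities and expectations with respect to $m_{J_0}$, and we ignore the countably many endpoints of pieces.

Let $\varepsilon>0$ be small. For a chain of successive children $J_0\supset J_1\supset\dots\supset J_k$, with sizes $N_0,\dots,N_k$, call $J_k$ \emph{active} if $\sum_{i\le k}N_i^{-\delta}\le\varepsilon$. Active pieces are large, and only they will be subdivided. By (ii), the conditional probability on an active piece $J_k$ has a density between $e^{-K\varepsilon}$ and $e^{K\varepsilon}$ with respect to $m_{J_k}$.

Let $X_k=N_k^{-\delta}$ on the pieces of generation $k$, and $X_k=0$ elsewhere. Since $g\not\equiv1$, H\"older's inequality gives
\[
\beta:=\frac1{\ia}\int_0^T\alpha\,g^{-\delta}=\int_0^T(\alpha/\ia)^{1-\delta}(\gamma/\ic)^{\delta}<1 .
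\]
By (iii), $\mathbb E X_{k+1}\le e^{K\varepsilon}\beta\,\mathbb EX_k$. Fix $\varepsilon$ so that $e^{K\varepsilon}\beta<1$. Then $\mathbb E\sum_kX_k=O(N_0^{-\delta})$.

Call a parameter a \emph{survivor} if it lies in an active piece of every generation. Any other parameter either satisfies $\sum_kX_k>\varepsilon$ or is discarded when some active piece is subdivided. By Markov's inequality and (i), these two events have total probability at most
\[
(\varepsilon^{-1}+K)\,\mathbb E\sum_kX_k=O(N_0^{-\delta}).
\]
For a survivor $\sum_kN_k^{-\delta}\le\varepsilon$, so $N_k\to\infty$. Its solution escapes, by Lemma \ref{lem-1} and its mirror image.

It remains to find the rate. Let $Y_k=\log(N_{k+1}/N_k)$ on the pieces of generation $k+1$, and $Y_k=0$ elsewhere. These variables are uniformly bounded. By (i) and (iii), the conditional expectation of $Y_k$ on an active piece of generation $k$ is $\chi+O(\varepsilon)$. The strong law of large numbers for bounded martingale differences shows that, for almost every survivor, all limit points of $k^{-1}\log N_k$ are within $K\varepsilon$ of $\chi$.

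Now let $0<\varepsilon'<\varepsilon$. For each survivor there is $i$ with $\sum_{k\ge i}N_k^{-\delta}\le\varepsilon'$. So it is also a survivor of the construction started from its piece $J_i$ with threshold $\varepsilon'$. There are countably many pieces, and on each of them $m_{J_i}$ is equivalent to $m_{J_0}$. Hence the limit points are within $K\varepsilon'$ of $\chi$ for almost every survivor. Letting $\varepsilon'\to0$ along a sequence gives $k^{-1}\log N_k\to\chi$. By \eqref{eq-gap}, almost every survivor starts in $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-esc}]
The measure in the statement is $du\,dv$, and the rescaling by $A(0)$ and $C(0)$ is a translation in $(u,v)$. Up to a set of area $O(R^{3/2})$, we may therefore restrict to initial points with $-R\le u,v\le-\sqrt R$. Cut each horizontal segment of this square into segments of length $\ia$. The remainders have total area $O(R)$.

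We check that each such segment is a standard piece with $t_J=0$. Taking $u$ as the parameter, we have $\dot q=-1$ and $|\dot r|=x<1$ at time $0$.

Suppose that $u\le v$ at time $0$. As long as $u\le v\le1-\sqrt R$, we have $v'\le Ke^{-\sqrt R}$ and $(v-u)'\le-1/2$. So the solution reaches a trough of depth at least $\sqrt R-1$ within time $2R$. If $u\ge v$, the same holds backward in time. In both cases $0$ lies between the two outbreaks adjacent to this trough. The inequalities $u'\le1$ and $v'\ge-1$ exclude an outbreak in $[-1,1]$.

Thus each segment is a standard piece of size at least $\sqrt R-1$, and $m_J$ is its normalized length. By Lemma \ref{lem-pr} and Fubini's theorem, the points of the square outside $\mathcal U$ have area $O(R^{2-\delta/2})$. The theorem follows with $\delta_0=\delta/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmOr} Z. Amine and R. Ortega, A periodic prey-predator system, \emph{J. Math. Anal. Appl.} 185 (1994), 477--489.

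\bibitem{AA} S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, \emph{Physica D} 43 (1990), 199--219.

\bibitem{CY} J. Cheng and X.-S. Yang, Topological horseshoe induced by periodic switching between non-isochronous planar systems, arXiv:2604.26447.

\bibitem{DS} J. De Simoi, Fermi acceleration in anti-integrable limits of the standard map, arXiv:1204.5667.

\bibitem{DiZa} T. Ding and F. Zanolin, Periodic solutions and subharmonic solutions for a class of planar systems of Lotka-Volterra type, in: \emph{World Congress of Nonlinear Analysts '92}, de Gruyter, Berlin, 1996, 395--406.

\bibitem{Do} D. Dolgopyat, Bouncing balls in non-linear potentials, \emph{Discrete Contin. Dyn. Syst.} 22 (2008), 165--182.

\bibitem{GKSS} C. Gai, T. Kolokolnikov, J. Schrader and V. Sharma, Recurrent and chaotic outbreaks in SIR model, \emph{European J. Appl. Math.} (2024), doi:10.1017/S0956792523000360.

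\bibitem{GRT} V. Gelfreich, V. Rom-Kedar and D. Turaev, Fermi acceleration and adiabatic invariants for non-autonomous billiards, \emph{Chaos} 22 (2012), 033116.

\bibitem{Ha} A. R. Hausrath, Periodic integral manifolds for periodically forced Volterra-Lotka equations, \emph{J. Math. Anal. Appl.} 87 (1982), 474--488.

\bibitem{KZ} D. Karagulyan and J. Zhou, Exponential Fermi acceleration in a switching billiard, arXiv:2110.11530.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, with a supplement by A. Katok and L. Mendoza, Cambridge University Press, 1995.

\bibitem{LMZ} J. L\'opez-G\'omez, E. Mu\~noz-Hern\'andez and F. Zanolin, Subharmonic solutions for a class of predator-prey models with degenerate weights in periodic environments, arXiv:2212.11280.

\bibitem{Mo} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.

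\bibitem{PaZa} D. Papini and F. Zanolin, On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations, \emph{Adv. Nonlinear Stud.} 4 (2004), 71--91.

\bibitem{Pi} M. Pireddu, \emph{Fixed points and chaotic dynamics for expansive-contractive maps in Euclidean spaces, with some applications}, Ph.D. thesis, Universit\`a di Udine, 2009, arXiv:0910.3832.

\bibitem{PiZa} M. Pireddu and F. Zanolin, Chaotic dynamics in the Volterra predator-prey model via linked twist maps, arXiv:0805.4367.

\end{thebibliography}

\end{document}
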